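\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{Sets of optimal order with no affine $3$-flat in $\F_2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, for every $n$, a subset of $\F_2^n$ of size $2^{\lfloor 3n/4\rfloor}$ which contains no affine subspace of dimension three. This meets the upper bound of Bonin and Qin up to a constant factor, and so settles the first case of the extremal problem for binary flats beyond that of Sidon sets. The sets are graphs of the norm of a cubic extension, and one step of the proof resembles the norm obstruction behind the twisted Gabidulin codes. We also improve the lower bound for flats of dimension four, and find, over every finite field, the exact dimension in which $m$ alternating forms must have a common totally isotropic $3$-space.
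\end{abstract}

\section{Preliminaries}

\subsection{Flat-free sets}

A {\it $t$-flat} in a vector space over $\F_2$ is a coset of a subspace of dimension $t$. A set is {\it $t$-flat-free} if it contains no $t$-flat, and $\ex(n,t)$ denotes the largest size of a $t$-flat-free subset of $\F_2^n$. Bonin and Qin \cite{BoQi} showed that for fixed $t$,
\begin{equation}\label{eq:BQ}
\ex(n,t)=O\big(2^{(1-2^{1-t})n}\big).
\end{equation}
This is the counterpart for binary matroids of the K\H{o}v\'ari--S\'os--Tur\'an theorem. More recent work on the problem and its Ramsey version can be found in \cite{FrYe}, \cite{KoNa}.

The $2$-flat-free sets are the {\it Sidon sets}, and the double-error-correcting BCH codes \cite{BoRa} show that (\ref{eq:BQ}) has the right order when $t=2$. To our knowledge the order of $\ex(n,t)$ was not known for any $t\geq 3$. Deleting one point from each flat of a random set gives $\ex(n,t)=\Omega(2^{(1-t/(2^t-1))n})$. This is the exponent $4/7$ for $t=3$, and $11/15$ for $t=4$.

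We will prove that $\ex(n,3)=\Theta(2^{3n/4})$ (Theorem \ref{thm:main}), and that $\ex(n,4)=\Omega(2^{4n/5})$ (Theorem \ref{thm:four}). The order of $\ex(n,t)$ for $t\geq4$ remains open.

\subsection{Graphs of functions}
\label{ssec:graph}

Let $X$ and $Z$ be vector spaces over $\F_2$. A function $f:X\to Z$ is {\it affine on} the flat $p+U$ if $u\mapsto f(p+u)+f(p)$ is additive on $U$. In that case the values of $f$ sum to zero over every subflat of $p+U$ of dimension at least two.

A $t$-flat contained in the graph $\{(x,f(x)):x\in X\}$ projects bijectively to a $t$-flat of $X$ on which $f$ is affine, and conversely. Hence the graph is $t$-flat-free if and only if $f$ is affine on no $t$-flat. The translates of the graph by the elements of $Z$ partition $X\times Z$.

\subsection{Boxes and cubes}

The {\it box problem} of Erd\H{o}s \cite{Erdos} asks for the largest subset of $\{1,\ldots,v\}^t$ containing no product of $t$ sets of size two. For $t=3$ the upper bound is $O(v^{11/4})$, and the best lower bound was for a long time $\Omega(v^{8/3})$ \cite{KaKrMa}, \cite{CoPoZa}. Menezes \cite{Me3} recently showed that $11/4$ is the true exponent. In \cite{Me4} he obtained the lower bound $\Omega(v^{19/5})$ for $t=4$, using the map $x\mapsto x^{q^2+q}$ on $\F_{q^3}$ with $q$ even. His work suggested the choice of field made here.

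These results do not give flat-free sets. A box-free subset of $(\F_2^k)^3$ need only avoid the flats with one direction in each factor, whereas we must avoid the flats in all directions. The analogous problem for three-dimensional Hilbert cubes in the integers is studied in \cite{CiTe}, where the lower and upper exponents are $2/3$ and $3/4$.

\subsection{Twisted Gabidulin codes}

A nonzero linearized polynomial of $q$-degree $k$ has a kernel of dimension at most $k$. Sheekey \cite[Lemma 3]{Sheekey} used the Moore determinant to show that equality forces an equation between the norms of the two extreme coefficients. By choosing the coefficients so that this equation has no nonzero solution, he excluded the extremal case and obtained new maximum rank distance codes.

Our proof has some resemblance to this. A Moore determinant first forces the directions of a forbidden flat into a plane over a large field. In that plane we are left with a Frobenius-twisted form, and a flat can exist only if a nonzero element has norm zero.

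\subsection{The upper bound}

We will need the constant in the case $t=3$ of (\ref{eq:BQ}), so we include the standard argument.

\begin{lemma}
\label{lem:upper}
Let $S\subseteq\F_2^n$ be $3$-flat-free, $n\geq3$, and let $s$ be the largest size of a Sidon set in $\F_2^{n-1}$. Then
\begin{equation}\label{eq:count}
|S|(|S|-1)\leq 2(2^n-1)s.
\end{equation}
Consequently $|S|<2^{3n/4+1}$, and $|S|\leq(\sqrt2+o(1))2^{3n/4}$.
\end{lemma}

\begin{proof}
For $a\neq0$, let $S_a\subseteq \F_2^n/\langle a\rangle$ be the set of cosets $\{x,x+a\}$ contained in $S$. The preimage of a $2$-flat of the quotient is a $3$-flat, so $S_a$ is a Sidon set. Each pair of points of $S$ belongs to exactly one $S_a$, which gives (\ref{eq:count}).

The sums of pairs from a Sidon set are distinct and nonzero. Thus $s(s-1)\leq 2^n-2$, and so $s<2^{n/2}+\frac12$. Putting $M=2^{3n/4}$, we get $(|S|-\frac12)^2<2M^2+2^n+\frac14$, which proves the asymptotic bound. For $n\geq3$ the right-hand side is less than $\frac52M^2$, and $M>4$, so $|S|<2M$.
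\end{proof}

\section{Linearized polynomials, and sums over flats}

Until Section \ref{sec:iso} we take $q=2^e$ and $K=\F_{q^3}$. We write $N(x)=x^{1+q+q^2}$ and $\Tr(x)=x+x^q+x^{q^2}$ for the norm and trace from $K$ to $\Fq$. The {\it Moore determinant}
\[
\Delta(u,v,w):=\det\begin{pmatrix}u&u^q&u^{q^2}\\ v&v^q&v^{q^2}\\ w&w^q&w^{q^2}\end{pmatrix}
\]
is an alternating $\Fq$-trilinear form on $K$. It vanishes if and only if $u,v,w$ are linearly dependent over $\Fq$ \cite[Lemma 3.51]{LiNi}. As the characteristic is two, it is also the permanent of the same matrix.

The next two lemmas are of a kind familiar from Carlet's work on sum-free functions \cite{Carlet}.

\begin{lemma}
\label{lem:sum}
Let $p,u_1,\ldots,u_t\in K$. Then
\[
\sum_{\epsilon\in\F_2^t}N(p+\epsilon_1u_1+\cdots+\epsilon_tu_t)=
\begin{cases}\Delta(u_1,u_2,u_3)&\text{if } t=3,\\ 0&\text{if } t\geq4.\end{cases}
\]
\end{lemma}

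\begin{proof}
The summand is $\prod_{j=0}^2\big(p^{q^j}+\sum_i\epsilon_iu_i^{q^j}\big)$, a polynomial of degree at most three in the $\epsilon_i$. A monomial which omits some $\epsilon_i$ sums to zero. If $t\geq4$ this accounts for every monomial. If $t=3$ only $\epsilon_1\epsilon_2\epsilon_3$ is left, and its coefficient is the permanent of the matrix $(u_i^{q^j})$.
\end{proof}

\begin{lemma}
\label{lem:inverse}
Let $V$ be an $\F_2$-subspace of $\Fq$, and let $y\in\Fq\setminus V$. Then $\sum_{v\in V}(y+v)^{-1}\neq0$.
\end{lemma}

\begin{proof}
The polynomial $m_V(x)=\prod_{v\in V}(x+v)$ is linearized over $\F_2$ \cite[Theorem 3.52]{LiNi}. Its derivative is therefore its coefficient of $x$, which is the product of the nonzero elements of $V$. The sum equals $m_V'(y)/m_V(y)$.
\end{proof}

We now compute the sum of $N$ over a $2$-flat. Define
\[
\beta(u,v):=\Tr\big(u^{q+q^2}v\big).
\]

\begin{lemma}
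\label{lem:beta}
For all $p,u,v,w\in K$ and $\lambda,\mu\in\Fq$ the following hold.
\begin{enumerate}
\item[(i)] $\beta(u,u)=N(u)$, and $\beta(\lambda u,\mu v)=\lambda^2\mu\,\beta(u,v)$.
\item[(ii)] $\beta$ is additive in its second argument, and $\beta(u+v,w)=\beta(u,w)+\beta(v,w)+\Delta(u,v,w)$.
\item[(iii)] $N(p+u+v)+N(p+u)+N(p+v)+N(p)=\beta(u,v)+\beta(v,u)+\Delta(u,v,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\beta(u,u)=3N(u)=N(u)$, and $\lambda^{q+q^2}=\lambda^2$, giving (i). For (ii), note that
\[
(u+v)^{q+q^2}+u^{q+q^2}+v^{q+q^2}=u^qv^{q^2}+u^{q^2}v^q .
\]
Multiplying by $w$ and taking the trace gives the six terms of $\Delta(u,v,w)$.

Expanding the product of the three conjugates of $x+y$, we find
\begin{equation}\label{eq:expand}
N(x+y)=N(x)+\beta(x,y)+\beta(y,x)+N(y).
\end{equation}
Put $x=p$, and add the four equations with $y=0,u,v,u+v$. By (ii), the sum of the right-hand sides is $\Delta(u,v,p)+N(u+v)+N(u)+N(v)$. A second application of (\ref{eq:expand}) gives (iii).
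\end{proof}

\section{Construction of new flat-free sets}

The construction rests on the following lemma, which we state in every characteristic for use in Section \ref{sec:iso}. It plays the part that the norm condition plays in \cite{Sheekey}, and can be regarded as a semilinear form of Cartan's lemma in exterior algebra.

Let $L/F$ be an extension of finite fields, let $\sigma$ generate its Galois group, and let $W$ be a vector space over $L$. A biadditive map $\beta:W\times W\to L$ is {\it $\sigma$-sesquilinear} if $\beta(\lambda u,\mu v)=\lambda^\sigma\mu\,\beta(u,v)$ for all $\lambda,\mu\in L$. It is {\it anisotropic} if $\beta(u,u)\neq0$ for all $u\ne0$.

\begin{lemma}
\label{lem:key}
Let $\beta$ be an anisotropic $\sigma$-sesquilinear form on $W$, let $\omega$ be an alternating $L$-bilinear form on $W$, and put
\[
B(u,v):=\beta(u,v)-\beta(v,u)+\omega(u,v).
\]
Suppose $u_1,\ldots,u_k\in W$ are linearly independent over $F$, and $B(u_i,u_j)=0$ for all $i,j$. Then $u_1,\ldots,u_k$ are linearly independent over $L$.
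\end{lemma}

\begin{proof}
Take a counterexample with $k$ minimal. Then $u_1,\ldots,u_{k-1}$ are independent over $L$, and $u_k=\sum_{i<k}\lambda_iu_i$ with $\lambda_i\in L$. For $i,j<k$ the equation $B(u_j,u_i)=0$ says that $\beta(u_j,u_i)+\omega(u_j,u_i)=\beta(u_i,u_j)$. Hence for every $j<k$,
\begin{align*}
0=B(u_j,u_k)&=\sum_{i<k}\Big(\lambda_i\big(\beta(u_j,u_i)+\omega(u_j,u_i)\big)-\lambda_i^\sigma\beta(u_i,u_j)\Big)\\
&=\sum_{i<k}(\lambda_i-\lambda_i^\sigma)\,\beta(u_i,u_j).
\end{align*}
Choose $\mu_i\in L$ with $\mu_i^\sigma=\lambda_i-\lambda_i^\sigma$, and let $z=\sum_{i<k}\mu_iu_i$. We have shown that $\beta(z,u_j)=0$ for all $j<k$. Therefore $\beta(z,z)=0$, and so $z=0$. It follows that every $\mu_i$ is zero, that is, every $\lambda_i$ lies in $F$. This contradicts the independence of $u_1,\ldots,u_k$ over $F$.
\end{proof}

\begin{theorem}
\label{thm:norm}
Let $q$ be even. The norm $N:\F_{q^3}\to\Fq$ is not affine on any $3$-flat of the $\F_2$-vector space $\F_{q^3}$.
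\end{theorem}

\begin{proof}
Suppose $N$ is affine on $p+U$, where $U$ has $\F_2$-basis $u_1,u_2,u_3$. Then $N$ sums to zero over $p+U$, so $\Delta(u_1,u_2,u_3)=0$ by Lemma \ref{lem:sum}. Thus the $\Fq$-span $W$ of $U$ has dimension at most two over $\Fq$.

It follows that $\Delta$ vanishes on $W\times W\times W$. By Lemma \ref{lem:beta}(i) and (ii), the restriction of $\beta$ to $W$ is $\sigma$-sesquilinear, where $\sigma:\lambda\mapsto\lambda^2$ generates the Galois group of $\Fq/\F_2$. It is anisotropic, because $\beta(u,u)=N(u)$. The form $\omega(u,v):=\Delta(u,v,p)$ is alternating and $\Fq$-bilinear on $W$.

As $N$ is affine on $p+U$, Lemma \ref{lem:beta}(iii) gives
\[
\beta(u,v)+\beta(v,u)+\omega(u,v)=0\quad\text{for all }u,v\in U.
\]
Lemma \ref{lem:key}, with $F=\F_2$ and $L=\Fq$, now shows that $u_1,u_2,u_3$ are linearly independent over $\Fq$. This contradicts $\dim_{\Fq}W\leq2$.
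\end{proof}

We can now determine the order of $\ex(n,3)$.

\begin{theorem}
\label{thm:main}
For every $n\geq3$, the space $\F_2^n$ can be partitioned into $3$-flat-free sets of size $2^{\lfloor 3n/4\rfloor}$. Hence
\[
2^{\lfloor 3n/4\rfloor}\leq\ex(n,3)<2^{3n/4+1}.
\]
\end{theorem}

\begin{proof}
Let $e=\lceil n/4\rceil$ and $q=2^e$. As $n-e=\lfloor 3n/4\rfloor\leq 3e$, we may choose an $\F_2$-subspace $X$ of $K$ of dimension $n-e$. Identify $\F_2^n$ with $X\times\Fq$. The sets
\[
S_c:=\{(x,N(x)+c):x\in X\},\qquad c\in\Fq,
\]
form a partition, and they are $3$-flat-free by Theorem \ref{thm:norm} and Subsection \ref{ssec:graph}. The upper bound is Lemma \ref{lem:upper}.
\end{proof}

\begin{remark}
The connection with linearized polynomials is most visible when $U=\{\lambda a+\lambda^2b:\lambda\in T\}$, where $a,b\in K$ are independent over $\Fq$ and $T\subseteq\Fq$ is an $\F_2$-subspace of dimension three. An affine function on $T$ is given by a linearized polynomial of degree at most four, plus a constant. On the other hand $N(p+\lambda a+\lambda^2b)$ is a polynomial in $\lambda$ of degree at most six. If the two agree at the eight points of $T$ then they are equal, and the extreme coefficient $N(b)$ must vanish.
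\end{remark}

\begin{remark}
When $4$ divides $n$, the ratio $\ex(n,3)/2^{3n/4}$ lies between $1$ and $\sqrt2+o(1)$. We do not determine it. The factor $\sqrt 2$ is inherited from the counting bound for Sidon sets used in Lemma \ref{lem:upper}.
\end{remark}

Since Theorem \ref{thm:main} gives a partition, it also applies to colourings. Let $R(k)$ be the least $n$ such that every colouring of $\F_2^n$ with $k$ colours has a monochromatic $3$-flat.

\begin{theorem}
For every $e\geq1$ we have $R(2^e)\in\{4e+1,4e+2\}$. Hence $R(k)=4\log_2k+O(1)$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} with $n=4e$ gives $R(2^e)>4e$.

We claim that $\F_2^{4e+1}$ has no Sidon set $T$ of size $\tau=2^{2e+1}$. The sum of three distinct elements of such a set lies outside $T$, and two different triples with the same sum are disjoint. The space has $\tau^2/2$ points, and $\tau\equiv2\pmod 3$. Counting triples by their sums gives
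\[
\frac{\tau(\tau-1)(\tau-2)}{6}\leq\Big(\frac{\tau^2}{2}-\tau\Big)\frac{\tau-2}{3}=\frac{\tau(\tau-2)^2}{6},
\]
which is false, as $\tau>2$.

By (\ref{eq:count}), a $3$-flat-free subset $S$ of $\F_2^{4e+2}$ therefore satisfies
\[
|S|(|S|-1)<2^{4e+3}(2^{2e+1}-1)<2^{3e+2}(2^{3e+2}-1).
\]
Thus $|S|<2^{3e+2}$, and $2^e$ such sets cannot cover $\F_2^{4e+2}$. The last statement follows as $R$ is non-decreasing.
\end{proof}

For flats of dimension four we add one more coordinate. Let $\tr$ be the trace from $\Fq$ to $\F_2$, and let $Y=\{y\in\Fq:\tr(y)=1\}$.

\begin{theorem}
\label{thm:four}
The function $f(x,y)=N(x)+y^{-1}$ is not affine on any $4$-flat contained in $K\times Y$. Hence $\ex(n,4)\geq 2^{\lfloor 4n/5\rfloor-1}$ for every $n\geq4$.
\end{theorem}

\begin{proof}
Suppose $f$ is affine on $(p,y_0)+U\subseteq K\times Y$, where $U$ has dimension four. Let $V$ be the projection of $U$ to $\Fq$, let $k=\dim V$, and let $U_0$ be the kernel of this projection on $U$. Note that $y_0\notin V$, as $0\notin Y$. Write $\pi$ for the projection to $K$.

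If $k=4$, then over the whole flat $N(x)$ sums to zero by Lemma \ref{lem:sum}, while $y^{-1}$ does not, by Lemma \ref{lem:inverse}. This is impossible, since $f$ sums to zero.

If $k=3$, choose a basis $u_0,u_1,u_2,u_3$ of $U$ with $u_0\in U_0$, and put $x_i=\pi(u_i)$. Then $x_0\neq0$. Summing $f$ over the subflat through $(p,y_0)$ with directions $u_1,u_2,u_3$, the same two lemmas give $\Delta(x_1,x_2,x_3)\neq0$. On the subflat with directions $u_0,u_i,u_j$, each value of $y$ occurs twice, so $\Delta(x_0,x_i,x_j)=0$ for $1\leq i<j\leq3$. As $x_1,x_2,x_3$ is an $\Fq$-basis of $K$, this forces $x_0=0$, a contradiction.

Finally let $k\leq2$, and let $u\in U$. On the subflat $(p,y_0)+U_0+\langle u\rangle$ the coordinate $y$ takes at most two values, so $y^{-1}$ is affine there. Hence $N$ is affine on $p+\pi(U_0+\langle u\rangle)$, and this flat has dimension at most two by Theorem \ref{thm:norm}. But $\pi(U_0)$ has dimension $4-k\geq2$. Therefore $k=2$, and $\pi(u)\in\pi(U_0)$ for every $u\in U$, which means that $\{0\}\times V\subseteq U$. The sum of $f$ over the $2$-flat $\{p\}\times(y_0+V)$ is nonzero by Lemma \ref{lem:inverse}, again a contradiction.

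The graph of $f$ over $K\times Y$ is thus a $4$-flat-free subset of $\F_2^{5e}$ of density $1/(2q)$. Taking $e=\lceil n/5\rceil$, some $n$-flat contains at least $2^{n-e-1}=2^{\lfloor 4n/5\rfloor-1}$ of its points.
\end{proof}

\begin{remark}
For $t=4$ the exponent in (\ref{eq:BQ}) is $7/8$, so Theorem \ref{thm:four} does not close the gap in that case.
\end{remark}

\section{Representations in coordinates}

To write the sets of Theorem \ref{thm:main} explicitly, we choose a generator $\alpha$ of $K$ over $\Fq$ and put $x=a+b\alpha+c\alpha^2$. If $3$ does not divide $e$ we may take $\alpha^3=\alpha+1$, and then
\[
N(x)=a^3+b^3+c^3+ab^2+ac^2+bc^2+abc.
\]
If $e$ is even we may take $\alpha^3=\theta$, where $\theta$ is not a cube in $\Fq$, and then
\[
N(x)=a^3+\theta b^3+\theta^2c^3+\theta abc.
\]

As an example let $q=4$, with $\theta^2=\theta+1$. Write $a=a_0+a_1\theta$ with $a_0,a_1\in\F_2$, and similarly for $b$ and $c$. Then $a^3=a_0+a_1+a_0a_1$, and $ab=r_0+r_1\theta$, where
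\[
r_0=a_0b_0+a_1b_1,\qquad r_1=a_0b_1+a_1b_0+a_1b_1.
\]
We get $N(x)=N_0+N_1\theta$, with
\[
N_0=a^3+c^3+r_0c_1+r_1c_0+r_1c_1,\qquad N_1=b^3+c^3+r_0c_0+r_0c_1+r_1c_0.
\]
The $64$ vectors $(a_0,a_1,b_0,b_1,c_0,c_1,N_0,N_1)$ form a $3$-flat-free subset of $\F_2^8$, and four translates of this set partition the space.

\section{Flat-free sets, isotropic subspaces and $p$-groups}
\label{sec:iso}

In this section $q$ is any prime power. Let $V$ be a vector space of dimension $d$ over $\Fq$, and let $B:V\times V\to\Fq^m$ be an alternating bilinear map, that is, a system of $m$ alternating forms. A subspace $U$ is {\it totally isotropic} if $B$ vanishes on $U\times U$.

The question of how large such a subspace can always be found comes from the study of abelian subgroups of $p$-groups \cite{Ol}. Buhler, Gupta and Harris \cite{BuGuHa} answered it over algebraically closed fields, where for $m\geq2$ a totally isotropic $3$-space is guaranteed precisely when $d\geq m+3$. See \cite{ChXuYe} for recent extensions to multilinear maps. Over finite fields, totally isotropic $2$-spaces were studied by Gow and Quinlan \cite{GoQu}; the map $x^qy-xy^q$ on $\F_{q^m}$ has none. Lemma \ref{lem:key} gives the exact answer for $3$-spaces, which is about twice the algebraically closed one. We have not seen it stated before.

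\begin{theorem}
\label{thm:iso}
Let $m\geq2$. Every alternating bilinear map $\Fq^d\times\Fq^d\to\Fq^m$ has a totally isotropic subspace of dimension three if and only if $d>2m$.
\end{theorem}

\begin{proof}
Let $L=\F_{q^m}$. The map $z\mapsto z^{q+1}-z$ sends both $0$ and $1$ to $0$, so some $\eta\in L$ is not in its image. On $W=L^2$ define
\[
\beta\big((x,y),(x',y')\big)=x^qx'-y^qx'-\eta y^qy'.
\]
This form is sesquilinear with respect to $\lambda\mapsto\lambda^q$. Its value at $((x,y),(x,y))$ is $x^{q+1}$ if $y=0$, and otherwise is $y^{q+1}(z^{q+1}-z-\eta)$ with $z=x/y$. So $\beta$ is anisotropic. By Lemma \ref{lem:key}, the alternating $\Fq$-bilinear map $B(u,v)=\beta(u,v)-\beta(v,u)$ has no totally isotropic $\Fq$-subspace of dimension three. Restricting $B$ to subspaces gives an example for each $d\leq2m$.

For the converse, we first recall why an alternating map $B$ to $\Fq^m$, on a space of dimension greater than $m$, has a totally isotropic $2$-space. If it has none, then for each $u\neq0$ the map $B(u,\cdot)$ has kernel $\langle u\rangle$. So the dimension is $m+1$, and each $B(u,\cdot)$ is onto. Then $\phi\circ B$ is non-degenerate for every nonzero linear functional $\phi$ on $\Fq^m$. Hence $m+1$ is even, and the Pfaffian of $\phi\circ B$ is a form of degree $(m+1)/2<m$ in the $m$ coordinates of $\phi$ with only the trivial zero. This contradicts Chevalley's theorem \cite[Corollary 6.6]{LiNi}.

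It suffices now to take $d=2m+1$. Suppose there is no totally isotropic $3$-space. For $u\neq0$, let $u^\perp$ be the kernel of $B(u,\cdot)$. The map induced by $B$ on $u^\perp/\langle u\rangle$ has no totally isotropic $2$-space, so $\dim u^\perp\leq m+1$. Thus $B(u,\cdot)$ is onto for every $u\neq0$. As before, $\phi\circ B$ is non-degenerate for every $\phi\neq0$, which is impossible as $d$ is odd.
\end{proof}

\begin{remark}
If $m$ is even we may use instead the form $x^qx'-\eta y^qy'$, where the norm of $\eta$ from $\F_{q^m}$ to $\F_{q^2}$ does not lie in $\Fq$. Then $\eta$ is not a $(q+1)$-th power, so the form is anisotropic, and
\[
B\big((x,y),(x',y')\big)=(x^qx'-xx'^q)-\eta\,(y^qy'-yy'^q).
\]
This is a difference of two Moore determinants, twisted by a constant subject to a norm condition, as in the twisted fields of Albert \cite{Albert} and the codes of \cite{Sheekey}.
\end{remark}

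\begin{remark}
Take $q=p$ prime, and $W$, $L$, $\beta$ as in the proof of Theorem \ref{thm:iso}. The rule $(u,a)(v,b)=(u+v,a+b+\beta(u,v))$ makes $W\times L$ a group of order $p^{3m}$. Two elements commute if and only if $B(u,v)=0$, so every abelian subgroup has order at most $p^{m+2}$.
\end{remark}

Finally we return to flats. A quadratic map $f:\F_2^d\to\F_2^m$ is affine on $p+U$ if and only if $U$ is totally isotropic for the alternating map $f(u+v)+f(u)+f(v)+f(0)$. By Theorem \ref{thm:iso}, if $m\geq2$ and the graph of $f$ is $3$-flat-free, then $d\leq2m$. Such a graph has at most $2^{2n/3}$ points, where $n=d+m$. So the exponent $3/4$ of Theorem \ref{thm:main} cannot be reached with quadratic maps, although these suffice for Sidon sets.

\begin{thebibliography}{99}

\bibitem{Albert}
A. A. Albert. Generalized twisted fields, {\it Pacific J. Math.} 11 (1961), 1--8.

\bibitem{BoQi}
J. E. Bonin, H. Qin. Size functions of subgeometry-closed classes of representable combinatorial geometries, {\it Discrete Math.} 224 (2000), 37--60.

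\bibitem{BoRa}
R. C. Bose, D. K. Ray-Chaudhuri. On a class of error correcting binary group codes, {\it Information and Control} 3 (1960), 68--79.

\bibitem{BuGuHa}
J. Buhler, R. Gupta, J. Harris. Isotropic subspaces for skewforms and maximal abelian subgroups of $p$-groups, {\it J. Algebra} 108 (1987), 269--279.

\bibitem{Carlet}
C. Carlet. Two generalizations of almost perfect nonlinearity, {\it J. Cryptology} 38 (2025).

\bibitem{ChXuYe}
Q. Chen, Z. Xu, K. Ye. Tur\'an problems for multilinear maps, arXiv:2603.00715.

\bibitem{CiTe}
J. Cilleruelo, R. Tesoro. On sets free of sumsets with summands of prescribed size, {\it Combinatorica} 38 (2018), 511--546.

\bibitem{CoPoZa}
D. Conlon, C. Pohoata, D. Zakharov. Random multilinear maps and the Erd\H{o}s box problem, {\it Discrete Anal.} 2021:17.

\bibitem{Erdos}
P. Erd\H{o}s. On extremal problems of graphs and generalized graphs, {\it Israel J. Math.} 2 (1964), 183--190.

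\bibitem{FrYe}
B. Frederickson, L. Yepremyan. Vector space Ramsey numbers and weakly Sidorenko affine configurations, arXiv:2308.13489.

\bibitem{GoQu}
R. Gow, R. Quinlan. On the vanishing of subspaces of alternating bilinear forms, {\it Linear Multilinear Algebra} 54 (2006), 415--428.

\bibitem{KaKrMa}
N. H. Katz, E. Krop, M. Maggioni. Remarks on the box problem, {\it Math. Res. Lett.} 9 (2002), 515--519.

\bibitem{KoNa}
B. Kov\'acs, Z. L. Nagy. Avoiding intersections of given size in finite affine spaces $\mathrm{AG}(n,2)$, {\it J. Combin. Theory Ser. A} 209 (2025).

\bibitem{LiNi}
R. Lidl, H. Niederreiter. {\it Finite Fields}, second edition, Cambridge University Press, 1997.

\bibitem{Me3}
D. Menezes. The three-dimensional Erd\H{o}s box problem has exponent $11/4$, arXiv:2609.22381.

\bibitem{Me4}
D. M. Menezes. A $19/5$ lower bound for the four-dimensional Erd\H{o}s box problem, arXiv:2611.17378.

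\bibitem{Ol}
A. Yu. Ol'shanskii. The number of generators and orders of abelian subgroups of finite $p$-groups, {\it Math. Notes} 23 (1978), 183--185.

\bibitem{Sheekey}
J. Sheekey. A new family of linear maximum rank distance codes, {\it Adv. Math. Commun.} 10 (2016), 475--488.

\end{thebibliography}
\end{document}
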